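\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rats}{\mathcal{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\subjclass[2020]{37A30, 42B25 (Primary) 11L15, 11N36 (Secondary)}
\title{Logarithmic averages along polynomials and primes near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
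\keywords{ergodic averages, endpoint estimates, prime numbers, noise semigroup}
\begin{abstract}
We prove that logarithmic ergodic averages along polynomials, taken over the integers or over the primes, converge almost everywhere for all functions in $L\log\log L$.
For such functions the ordinary averages converge outside a set of lengths of logarithmic density zero.
With the weights $1/p$, the maximal function along a polynomial in the primes has restricted weak type $(1,1)$.
\end{abstract}
\maketitle

\section{Introduction}
Ergodic averages along a polynomial converge almost everywhere on $L^p$ for every $p>1$ by a theorem of Bourgain \cite{Bou}, and so do averages along the primes \cite{Wie} and along polynomials in the primes \cite{Nair,TroVar}.
These results have been sharpened to variation estimates \cite{Kra,ZK,MST,TroVar}, and the first has recently been extended to nilpotent groups \cite{Song}.
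They break down at $p=1$.
Buczolich and Mauldin \cite{BM} showed this for the squares, and LaVictoire \cite{LaV} showed it for higher powers and for the primes, even when the lengths of the averages are restricted to an arbitrary subsequence.

Little has been published on what happens in between.
For the primes themselves Trojan \cite{TroEnd} obtained convergence on $L(\log L)^2\log\log L$, and Lacey, Mousavi, and Rahimi \cite{LMR} saved one logarithm under the generalized Riemann hypothesis.
For nonlinear polynomials the theorems quoted above stop at $L^p$.
In contrast, Seeger, Tao, and Wright \cite{STW} control the continuous maximal function along a polynomial curve on $L\log\log L$.
Here we reach this class in the discrete setting, for logarithmic averages along all polynomials and all polynomials in the primes.

Fix $d\geq1$, write $\gamma(n)=(n,n^2,\dots,n^d)$, and let $w$ be either the constant $1$ or the von Mangoldt function $\Lambda$.
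Put
\[
K_N=\frac1N\sum_{n\leq N}w(n)\delta_{\gamma(n)},\qquad M_i=2^{2^i}.
\]
By a \emph{block sequence} we mean a sequence of kernels
\begin{equation}\label{eq:block}
\mu_i=\sum_{M_i\leq N<M_{i+1}}a_NK_N\quad(i\geq0),\qquad a_N\geq0,\quad\sum_{M_i\leq N<M_{i+1}}a_N=1 .
\end{equation}
The two main examples are the \emph{logarithmic} block sequence, in which $a_N$ is proportional to $1/N$ on each block, and the choice of one length from each block.
Let $\Phi_k(t)=t\Log^{(k)}t$, where $\Log^{(k)}$ is the $k$-th iterate of $t\mapsto\log(e+t)$.
Constants implied by $\lesssim$ depend only on $d$.

\begin{theorem}\label{thm:loglog}
For every block sequence, every $f\in\ell^1(\Z^d)$, and every $\lambda>0$ we have
\[
\big|\big\{\sup_i|\mu_i*f|>\lambda\big\}\big|\lesssim\sum_{x\in\Z^d}\Phi_2(|f(x)|/\lambda).
\]
\end{theorem}

\begin{theorem}\label{thm:rwt}
Given a block sequence, let $\mathcal Mf$ denote either $\sup_n\frac1n\sum_{i<n}|\mu_i*f|$ or $\sup_j|\mu_{2^j}*f|$.
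Then for every finite set $F\subset\Z^d$, every $f\in\ell^1(\Z^d)$, and every $\lambda>0$ we have
\[
|\{\mathcal M1_F>\lambda\}|\lesssim|F|/\lambda,\qquad
|\{\mathcal Mf>\lambda\}|\lesssim\sum_{x\in\Z^d}\Phi_4(|f(x)|/\lambda).
\]
\end{theorem}

Now let $T_1,\dots,T_d$ be commuting invertible measure-preserving transformations of a probability space $X$, write $T^v=T_1^{v_1}\cdots T_d^{v_d}$, and let
\[
A_Nf(x)=\frac1N\sum_{n\leq N}w(n)f(T^{\gamma(n)}x).
\]
Taking the $T_j$ to be powers of one transformation, one obtains the averages along any polynomial with integer coefficients.
For bounded $f$ the sequence $A_Nf$ converges almost everywhere, see \cite{ZK} for $w=1$ and \cite{TroVar} for $w=\Lambda$.
Hence for every $f\in L^1(X)$ it converges in norm to a function $f^*$ with $\|f^*\|_1\lesssim\|f\|_1$.

\begin{corollary}\label{cor:log}
Let $f\in L\log\log L(X)$, that is, $\int\Phi_2(|f|)<\infty$. Then for almost every $x$
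\begin{equation}\label{eq:strong}
\lim_{M\to\infty}\frac1{\log M}\sum_{N\leq M}\frac{|A_Nf(x)-f^*(x)|}{N}=0 .
\end{equation}
In particular, $A_Nf(x)\to f^*(x)$ as $N\to\infty$ outside a set of logarithmic density zero that depends on $x$, and
\begin{equation}\label{eq:logav}
\lim_{M\to\infty}\frac1{\log M}\sum_{n\leq M}\frac{w(n)}{n}f(T^{\gamma(n)}x)=f^*(x).
\end{equation}
Moreover, $A_{N_j}f\to f^*$ almost everywhere whenever $\liminf_j\log N_{j+1}/\log N_j>1$.
\end{corollary}

\begin{corollary}\label{cor:mertens}
If $\int\Phi_4(|f|)<\infty$, then for almost every $x$
\begin{equation}\label{eq:mertens}
\lim_{M\to\infty}\frac1{\log\log M}\sum_{2\leq n\leq M}\frac{w(n)}{n\log n}f(T^{\gamma(n)}x)=f^*(x).
\end{equation}
For $w=\Lambda$ the sum can be replaced by $\sum_{p\leq M}p^{-1}f(T^{\gamma(p)}x)$.
The associated maximal operators (over $M\geq16$) have restricted weak type $(1,1)$.
\end{corollary}

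By \cite{LaV}, applied to the squares, the last assertion of Corollary~\ref{cor:log} is false on $L^1$, and the second operator in Theorem~\ref{thm:rwt} need not have weak type $(1,1)$.
We do not know whether the functions $\Phi_2$ and $\Phi_4$ are optimal.
We also do \emph{not} prove convergence of $A_Nf$ along all $N$ for $f\in L\log\log L$.
For a function bounded by $h\lambda$, our method gives nothing beyond the triangle inequality at level $\lambda$ for lengths between $h$ and $\exp((\log h)^C)$.
This range contains $O(\log\log h)$ blocks, but many more dyadic lengths.

Both theorems rest on a weak type $(1,1)$ estimate, with no loss in $h$, for the blocks beyond that range (Theorem~\ref{thm:long}).
As in \cite{Bou,ZK}, the circle method reduces matters to rational frequencies with denominators at most $Q=h^{O(1)}$.
Once the length exceeds their common period, which is exponential in $Q$, a factorization in the manner of Magyar, Stein, and Wainger \cite{MSW} applies.
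This leaves about $\log h$ blocks.
On these, one can compare even moments on $\Z^d$ with moments on the profinite integers, as in Tao's treatment \cite{Tao} of the Ionescu--Wainger theorem \cite{IW}, but such comparisons do not preserve weak type $(1,1)$.
The new ingredient is Proposition~\ref{prop:sampling}, which compares \emph{level sets} on cubes of side $\exp((\log Q)^9)$.

The proof of that proposition borrows ideas from the theory of pseudorandomness.
Low degree polynomials were used to control events under limited independence by Bazzi \cite{Baz} and Braverman \cite{Bra}, noise was used to make a polynomial locally stable in \cite{OST,KM}, and Chebyshev extrapolation appears in a related context in \cite{LN}.
Lemma~\ref{lem:entropy} is a discrete form of the reverse logarithmic Sobolev inequality, see \cite[\S5.5]{BGL}.

\section{Trigonometric polynomials on the profinite integers}
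Let $\A=\widehat\Z^d\supset\Z^d$, with its Haar probability measure $|\cdot|$.
Its characters are $y\mapsto e(\theta\cdot y)$, $\theta\in(\Q/\Z)^d$, where $e(t)=\exp(2\pi it)$.
We write $q(\theta)$ for the order of $\theta$ and $\rats_Q=\{\theta:q(\theta)\leq Q\}$, so that $|\rats_Q|\leq Q^{d+1}$.
A function on $\A$ has \emph{height} at most $Q$ if it is a linear combination of characters from $\rats_Q$, and $\Pi_Q$ is the orthogonal projection onto such functions.
Heights are submultiplicative under products.
A \emph{cube of side $R$} is a translate $B\subset\Z^d$ of $\{0,\dots,R-1\}^d$, and $\E_B$ and $\P_B$ refer to the uniform measure on it.
The word ``large'' always means large in terms of $d$.
We put
\[
b=d+3 .
\]

\begin{lemma}\label{lem:orth}
If $F$ has height at most $Z$ and $B$ is a cube of side $R\geq Z^{d+3}$, then $\E_B|F|^2\leq2\|F\|_{L^2(\A)}^2$.
\end{lemma}
\begin{proof}
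For distinct $\theta,\theta'\in\rats_Z$ some coordinate of $\theta-\theta'$ is at distance at least $Z^{-2}$ from $\Z$.
Hence $|\E_{x\in B}e((\theta-\theta')\cdot x)|\leq Z^2/R$, and Schur's test applies.
\end{proof}

\subsection{A noise semigroup}
For a prime power $p^k$ let $\Gamma_{p^k}$ be the subgroup of all $\theta$ with $p^k\nmid q(\theta)$.
The vectors
\[
v_\theta=\Big(\sqrt{\tfrac12\log p}\,\big(\delta_{\theta+\Gamma_{p^k}}-\delta_{\Gamma_{p^k}}\big)\Big)_{p^k}\in\bigoplus_{p^k}\ell^2\big((\Q/\Z)^d/\Gamma_{p^k};\R\big)
\]
satisfy $v_0=0$ and
\begin{equation}\label{eq:cnd}
\|v_\theta-v_{\theta'}\|^2=\log q(\theta-\theta').
\end{equation}
If $\xi$ is the standard Gaussian process indexed by this Hilbert space, then
\begin{equation}\label{eq:gauss}
\exp(-\tau\|u-u'\|^2)=\E\exp\big(i\sqrt{2\tau}\,\xi(u)\big)\exp\big(-i\sqrt{2\tau}\,\xi(u')\big),\qquad\tau\geq0 .
\end{equation}
Thus $q(\theta)^{-\tau}$ is positive definite, and it is the Fourier transform of a symmetric probability measure $\rho_\tau$ on $\A$.
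For bounded Borel functions we write $P_\tau U=\rho_\tau*U$.
These operators form a semigroup.

We need three properties of $P_\tau$.
The first says that products of smoothed functions are close to functions of small height.

\begin{lemma}\label{lem:product}
Let $\epsilon>0$, let $U_1,\dots,U_r$ be bounded by $1$, and let $V_r=\prod_{l\leq r}P_\epsilon U_l$.
Then $\|V_r-\Pi_ZV_r\|_2\leq Z^{-\epsilon/r}$ for every $Z\geq1$.
\end{lemma}
\begin{proof}
We show by induction on $r$ that $\alpha_r(\theta)=q(\theta)^{\epsilon/r}\widehat V_r(\theta)$ has $\ell^2$ norm at most $1$.
For $r=1$ we have $\alpha_1=\widehat U_1$.
For $r\geq2$,
\[
\alpha_r(\theta)=\sum_{\theta'}m(\theta,\theta')\widehat U_r(\theta-\theta')\alpha_{r-1}(\theta'),\qquad
m(\theta,\theta')=\frac{q(\theta)^{\epsilon/r}}{q(\theta-\theta')^{\epsilon}\,q(\theta')^{\epsilon/(r-1)}} .
\]
By \eqref{eq:cnd} we have $m(\theta,\theta')=\exp(-\epsilon\|sv_\theta-s^{-1}v_{\theta'}\|^2)$ with $s^2=(r-1)/r$.
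By \eqref{eq:gauss}, the matrix $m(\theta,\theta')\widehat U_r(\theta-\theta')$ is therefore an average of matrices obtained from $\widehat U_r(\theta-\theta')$ by multiplying on both sides with diagonal unitaries.
Its norm on $\ell^2$ is at most $\|U_r\|_\infty\leq1$.
\end{proof}

The second says that a value of a smoothed nonnegative function rarely drops under a little more noise.
Only the logarithm of the upper bound enters.

\begin{lemma}\label{lem:entropy}
Let $0\leq H\leq L$, $\epsilon>0$, and $n\geq1$, and put $g=P_{n\epsilon}H$ and $g_-=P_{(n-1)\epsilon}H$.
If $g(y)>0$, then
\[
\rho_\epsilon\{z:g_-(y+z)\leq g(y)/2\}\leq\frac7n\log\frac L{g(y)} .
\]
\end{lemma}
\begin{proof}
With $\Psi(t)=t\log t$ define, for bounded $F\geq0$,
\[
\Ent F(y)=P_\epsilon\Psi(F)(y)-\Psi(P_\epsilon F(y))=\int F(y+z)\log\frac{F(y+z)}{P_\epsilon F(y)}\dif\rho_\epsilon(z).
\]
The function $(s,t)\mapsto s\log(s/t)$ is jointly convex and $\Ent$ commutes with translations.
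Hence $\Ent(P_\tau F)\leq P_\tau\Ent F$ by Jensen's inequality.
It follows that
\[
n\Ent g_-\leq\sum_{l=0}^{n-1}P_{l\epsilon}\Ent(P_{(n-1-l)\epsilon}H)=P_{n\epsilon}\Psi(H)-\Psi(g)\leq g\log(L/g),
\]
since the sum telescopes.
On the other hand,
\[
\Ent g_-(y)=g(y)\int\chi\Big(\frac{g_-(y+z)}{g(y)}\Big)\dif\rho_\epsilon(z),\qquad\chi(t)=t\log t-t+1 .
\]
The function $\chi$ is nonnegative, and it exceeds $1/7$ on $[0,1/2]$.
\end{proof}

The third says that a function of small height is dominated by a smoothed version of its modulus.

\begin{lemma}\label{lem:extrapolation}
For large $Q$ there are $\tau\gtrsim(\log Q)^{-3}$ and a probability measure $\omega$ on $\A$ such that
\[
|G|\leq1+4P_\tau(\omega*|G|)
\]
for every $G$ of height at most $Q$ with $\|G\|_\infty\leq Q^b$.
\end{lemma}
\begin{proof}
Let $m=\lceil\log Q\rceil$ and $C(t)=\mathrm T_m(1+2(1-t)/m^2)$, where $\mathrm T_m$ is the Chebyshev polynomial.
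There are points $1=t_0<\dots<t_m=m^2+1$ with $C(t_j)=(-1)^j$.
By Lagrange interpolation, every polynomial $F$ of degree at most $m$ satisfies
\[
F(0)=\sum_jc_jF(t_j),\qquad c_j=\prod_{l\neq j}\frac{t_l}{t_l-t_j}.
\]
The sign of $c_j$ is $(-1)^j$, so
\[
\sum_j|c_j|=C(0)\leq\mathrm T_m(\cosh(2/m))=\cosh2<4 .
\]
Let $\tau=((m^2+1)\log Q)^{-1}$.
For $q\leq Q$ the function $t\mapsto q^{-\tau t}$ differs on $[0,m^2+1]$ from its Taylor polynomial of degree $m$ by at most $1/(m+1)!$.
Hence $|\sum_jc_jq^{-\tau t_j}-1|\leq4/(m+1)!$, and
\[
\Big|G-\sum_jc_jP_{\tau t_j}G\Big|\leq4Q^{d+1+b}/(m+1)!\leq1
\]
for large $Q$.
Take $\omega$ to be the probability measure proportional to $\sum_j|c_j|\rho_{\tau(t_j-1)}$.
\end{proof}

\subsection{Sampling level sets}
\begin{proposition}\label{prop:sampling}
For large $Q$ there is a probability measure $\pi$ on $\A$ with the following property.
Let $\mathcal G$ be a family of at most $Q$ functions, each of height at most $Q$ and bounded by $Q^b$.
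Then for every cube $B$ of side at least $\exp((\log Q)^9)$ we have
\[
\P_B\big(\max_{G\in\mathcal G}|G|>20\big)\leq16\,\big|\big\{y\in\A:\max_{G\in\mathcal G}\pi*|G|(y)>1\big\}\big|+Q^{-b}.
\]
\end{proposition}
\begin{proof}
Take $\tau$ and $\omega$ from Lemma~\ref{lem:extrapolation} and put
\[
n=\lceil28b\log Q\rceil,\qquad\epsilon=\tau/n\gtrsim(\log Q)^{-4},\qquad\pi=\rho_{(n-1)\epsilon}*\omega .
\]
Let $\Omega\subset\A$ be the set on the right-hand side of the claimed inequality, and let $U=P_\epsilon1_\Omega$.

Suppose that $|G(y)|>9$ for some $G\in\mathcal G$ and $y\in\A$.
Apply Lemma~\ref{lem:entropy} with $H=\omega*|G|$ and $L=Q^b$.
Then $g(y)>2$ by Lemma~\ref{lem:extrapolation}, and $g_-=\pi*|G|$.
Hence $y+z\in\Omega$ outside a set of $z$ of $\rho_\epsilon$-measure at most $1/4$.
Thus
\begin{equation}\label{eq:interior}
|G(y)|>9\implies U(y)\geq3/4 .
\end{equation}

We amplify this by a majority vote.
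Let $k=\lceil(b+2)\log Q\rceil$ and $r=\lceil7bk\log Q\rceil$, and let
\[
\psi=\sum_{l\leq r/2}\binom rlU^l(1-U)^{r-l}.
\]
Then $0\leq\psi\leq1$, and Markov's inequality for the binomial distribution gives $1-\psi\leq2U$.
Therefore
\begin{equation}\label{eq:psi1}
\|1-\psi\|_2^2\leq2|\Omega| .
\end{equation}
Where $U\geq3/4$ we have $\psi\leq(4U(1-U))^{r/2}\leq(3/4)^{r/2}\leq Q^{-bk}$.
By \eqref{eq:interior} it follows that
\begin{equation}\label{eq:psi2}
|G|^k\psi\leq9^k\qquad(G\in\mathcal G).
\end{equation}

The function $\psi$ is a sum of at most $2^r$ products of $r$ factors, each equal to $P_\epsilon1_\Omega$ or $P_\epsilon1_{\A\setminus\Omega}$.
By Lemma~\ref{lem:product} we have $\|\psi-\Pi_Z\psi\|_2\leq2^rZ^{-\epsilon/r}$.
This is at most $Q^{-bk}$ for some $Z$ with $\log Z\lesssim r^2/\epsilon\lesssim(\log Q)^8$.
Put $\psi'=\Pi_Z\psi$.
From \eqref{eq:psi1} and \eqref{eq:psi2} we obtain
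\[
\|1-\psi'\|_2^2\leq2|\Omega|,\qquad\|G^k\psi'\|_2\leq9^k+1\leq10^k .
\]
The functions $1-\psi'$ and $G^k\psi'$ have height at most $Q^kZ$, so Lemma~\ref{lem:orth} applies to them if $Q$ is large.
Chebyshev's inequality on $B$ now gives $\P_B(|\psi'|<1/2)\leq16|\Omega|$ and
\[
\P_B(|G|>20,\ |\psi'|\geq1/2)\leq4\cdot20^{-2k}\cdot2\cdot10^{2k}=8\cdot4^{-k}\leq8Q^{-b-2}.
\]
It remains to sum the last bound over $G\in\mathcal G$.
\end{proof}

\section{Smoothed kernels on $\Z^d$}
From now on we fix a block sequence \eqref{eq:block}.
We use the convention $\widehat K(\alpha)=\sum_vK(v)e(-\alpha\cdot v)$, and $K_N^0$ denotes the kernel $K_N$ with weight $1$.
Let $\phi\geq0$ be a Schwartz function on $\R^d$ with integral $1$ and with $\widehat\phi$ supported in $[-1/4,1/4]^d$.
Define
\[
R_i=M_i^{1/2},\qquad\phi_i(v)=R_i^{-d}\phi(v/R_i),\qquad\kappa_i=\phi_i*\sum_{M_i\leq N<M_{i+1}}a_NK_N^0 .
\]
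For a positive integer $W\leq R_i$ let $\kappa_i^W=W^d\kappa_i1_{W\Z^d}$, so that $\kappa_i^1=\kappa_i$.
By Poisson summation $\kappa_i^W$ is a probability measure.
Since $\phi$ is a Schwartz function and $K_N^0$ is supported in $[1,R_i^{4d}]^d$ for $N<M_{i+1}$, we have
\begin{equation}\label{eq:regular}
\|\kappa_i^W(\cdot-u)-\kappa_i^W\|_1\lesssim|u|/R_i\quad(u\in W\Z^d),\qquad\sum_v|v|\kappa_i^W(v)\lesssim R_i^{4d}.
\end{equation}

\begin{lemma}\label{lem:zo}
The operator $f\mapsto\sup_{i:R_i\geq W}|\kappa_i^W*f|$ has weak type $(1,1)$ and is bounded on $\ell^2(\Z^d)$, uniformly in $W$.
\end{lemma}
\begin{proof}
It suffices to work on one coset of $W\Z^d$.
The operator is a contraction on $\ell^\infty$.
For nonzero $u\in W\Z^d$, \eqref{eq:regular} gives
\[
\sum_{i:R_i\geq W}\ \sum_{|v|>2|u|}|\kappa_i^W(v-u)-\kappa_i^W(v)|\lesssim\sum_i\min\big(1,|u|/R_i,R_i^{4d}/|u|\big)\lesssim1,
\]
because $R_{i+1}=R_i^2$.
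This is H\"ormander's condition, so the Calder\'on--Zygmund decomposition yields the weak type estimate, as in \cite{Zo}.
The $\ell^2$ estimate follows by interpolation.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S2]{MSW}}]\label{lem:periodic}
Let $\Delta(v)=\sum_{\theta:W\theta=0}c_\theta e(\theta\cdot v)$ and $\mathcal M_\Delta f=\sup_{i:R_i\geq W}|(\kappa_i\Delta)*f|$.
Then
\[
\|\mathcal M_\Delta f\|_2\lesssim\max_\theta|c_\theta|\,\|f\|_2,\qquad
\|\mathcal M_\Delta f\|_{1,\infty}\lesssim\|\Delta\|_{L^1(\A)}\|f\|_1 .
\]
\end{lemma}
\begin{proof}
Let $\eta$ be a Schwartz function with $\widehat\eta=1$ on $[-1/4,1/4]^d$ and $\supp\widehat\eta\subset(-1/2,1/2)^d$, and let $\eta_W(v)=W^{-d}\eta(v/W)$.
The Fourier transform of $\kappa_i^W$ is $\sum_{W\theta=0}\widehat\kappa_i(\cdot-\theta)$, so $\kappa_i^W*\eta_W=\kappa_i$.
Since $\Delta$ is $W$-periodic, it follows that $\kappa_i\Delta=\kappa_i^W*(\eta_W\Delta)$.
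The kernel $\eta_W\Delta$ does not depend on $i$.
Its $\ell^1$ norm is $\lesssim\|\Delta\|_{L^1(\A)}$, and its Fourier transform is a sum of the disjointly supported functions $c_\theta\widehat{\eta_W}(\cdot-\theta)$.
Now apply Lemma~\ref{lem:zo}.
\end{proof}

\section{Approximation of the kernels}
\subsection{Tools}
Let $\nu$ be the image under $\gamma$ of the Haar probability measure on $\widehat\Z$ if $w=1$, and on $\widehat\Z^\times$ if $w=\Lambda$.
Put
\[
S(\theta)=\int e(-\theta\cdot y)\dif\nu(y),\qquad k_Q(y)=\sum_{\theta\in\rats_Q}S(\theta)e(\theta\cdot y).
\]
The function $k_Q$ is real and bounded by $Q^{d+1}$.
We write $S^0$ for $S$ in the case $w=1$, and $m\circ\alpha=(m\alpha_1,\dots,m^d\alpha_d)$.
Hua's estimate \cite{Hua} gives $|S^0(\theta)|\lesssim q(\theta)^{-1/(2d)}$.
For $w=\Lambda$ and $q=q(\theta)$, M\"obius inversion gives
\[
|S(\theta)|\leq\frac q{\varphi(q)}\sum_{m\mid q}\frac{|S^0(m\circ\theta)|}{m},\qquad q(m\circ\theta)\geq q/m^d .
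\]
By the divisor bound we have in both cases
\begin{equation}\label{eq:S}
|S(\theta)|\lesssim q(\theta)^{-\delta},\qquad\delta=1/(3d).
\end{equation}

Let $\M_N(Z)$ be the set of all $\theta+\beta\in(\R/\Z)^d$ with $\theta\in\rats_Z$ and $|\beta_j|\leq ZN^{-j}$ for $1\leq j\leq d$.
We use Weyl's inequality in the following form, see \cite[Proposition 4.3]{GT}: there is $C=C(d)$ such that for $Y\geq2$
\begin{equation}\label{eq:weyl}
|\widehat{K_N^0}(\alpha)|\geq1/Y\implies\alpha\in\M_N(Y^C).
\end{equation}

For the primes we need a stronger error term than the Siegel--Walfisz theorem provides.
Let
\[
z=\exp((\log N)^{1/10}),\qquad P=\prod_{p<z}p,\qquad V=\varphi(P)/P,\qquad w'(n)=V^{-1}1_{(n,P)=1}.
\]
The next statement is the case of polynomial phases in \cite[Theorem 2.7]{TT}.

\begin{theorem}[Tao--Ter\"av\"ainen]\label{thm:TT}
There is $c_0=c_0(d)>0$ such that for large $N$ there is a function $w''$ on $[1,N]$ with $0\leq w''\leq2w'$ and
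\[
\sup_\alpha\Big|\frac1N\sum_{n\leq N}(\Lambda(n)-w''(n))e(\alpha\cdot\gamma(n))\Big|\lesssim\exp(-(\log N)^{c_0}).
\]
\end{theorem}
Here $w''$ is the Siegel model, which equals $w'$, or $w'(n)(1-n^{\beta-1}\chi(n))$ if there is an exceptional real character $\chi$ with zero $\beta$.
As we only need upper bounds, the exceptional character will play no role.

\subsection{A majorant}
Let $K_N'=K_N^0$ if $w=1$, and let $K_N'=N^{-1}\sum_{n\leq N}w'(n)\delta_{\gamma(n)}$ if $w=\Lambda$.

\begin{lemma}\label{lem:arcs}
Let $N$ be large, $Z=\exp((\log N)^{1/2})$, and $D=\exp((\log N)^{1/20})$.
Then $|\widehat{K_N'}|\lesssim D^{-1}$ outside $\M_N(Z)$, and for $\theta,\beta$ as in the definition of $\M_N(Z)$ we have
\[
\widehat{K_N'}(\theta+\beta)=S(\theta)\widehat{K_N^0}(\beta)+O(D^{-1}).
\]
\end{lemma}
\begin{proof}
The function $n\mapsto e(-\beta\cdot\gamma(n))$ is $O(Z/N)$-Lipschitz on $[1,N]$.
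Hence for every $L$-periodic function $a$ with $|a|\leq1$ we have
\begin{equation}\label{eq:split}
\frac1N\sum_{n\leq N}a(n)e(-\beta\cdot\gamma(n))=\widehat{K_N^0}(\beta)\int_{\widehat\Z}a+O(LZ/N).
\end{equation}
For $w=1$ the lemma follows from this and \eqref{eq:weyl}.

Let $w=\Lambda$ and $Y=\exp((\log N)^{1/5})$, and put $s=\log Y/\log z=(\log N)^{1/10}$.
The fundamental lemma of sieve theory \cite[Lemma 6.3]{IK} provides weights
\[
w^\pm(n)=V^{-1}\sum_{m\mid n,\ m<Y}\lambda_m^\pm,\qquad|\lambda_m^\pm|\leq1,
\]
with $w^-\leq w'\leq w^+$ and $\int_{\widehat\Z}w^\pm=1+O(e^{-s})$.
The mean of $|w^+-w'|$ is therefore $O(D^{-1})$ both on $[1,N]$ and on $\widehat\Z$, and we may replace $w'$ by $w^+$.

Let $\alpha\notin\M_N(Z)$ and $m<Y$.
If $m\circ\alpha$ belonged to $\M_{\lfloor N/m\rfloor}(Y^C)$, then $\alpha$ would belong to $\M_N(2^dY^{C+d})\subset\M_N(Z)$.
Hence \eqref{eq:weyl} shows that the multiples of $m$ contribute at most $V^{-1}m^{-1}Y^{-1}$ to the Fourier transform at $\alpha$.
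Since $V^{-1}\lesssim\log z$, the sum over $m$ is $O(D^{-1})$.

On $\M_N(Z)$ apply \eqref{eq:split} with $a(n)=1_{m\mid n}e(-\theta\cdot\gamma(n))$ and $L=mq(\theta)$.
Summing over $m$ and returning to $w'$, we obtain
\[
\widehat{K_N'}(\theta+\beta)=\widehat{K_N^0}(\beta)\int_{\widehat\Z}w'(n)e(-\theta\cdot\gamma(n))\dif n+O(D^{-1}).
\]
Modulo $q(\theta)$, the probability measure $w'(n)\dif n$ differs in total variation from the uniform measure on the units by $\lesssim\sum_{p\mid q(\theta),\,p\geq z}1/p\lesssim D^{-1}$.
So the integral is $S(\theta)+O(D^{-1})$.
\end{proof}

\begin{proposition}\label{prop:approx}
There is $c=c(d)>0$ such that for large $i$ and $1\leq Q\leq\exp(2^{ci})$ we have
\[
\mu_i\leq2\kappa_ik_Q+E_{i,Q}\quad\text{pointwise on }\Z^d,
\]
where $E_{i,Q}$ is a real summable kernel with $\|\widehat{E_{i,Q}}\|_\infty\lesssim Q^{-\delta}$.
\end{proposition}
\begin{proof}
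Take $c=\frac12\min(c_0,1/20)$.
Let $M_i\leq N<M_{i+1}$, so that $N^{1/4}\leq R_i\leq N^{1/2}$, and let $Z,D$ be as in Lemma~\ref{lem:arcs}.
Then $Q\leq D\leq Z$.
The kernel $L_N=(\phi_i*K_N^0)k_Q$ has the Fourier transform
\[
\widehat{L_N}(\alpha)=\sum_{\theta\in\rats_Q}S(\theta)\widehat{K_N^0}(\alpha-\theta)\widehat{\phi_i}(\alpha-\theta).
\]
We claim that $\|\widehat{K_N'}-\widehat{L_N}\|_\infty\lesssim Q^{-\delta}$.
The term indexed by $\theta$ vanishes unless $\alpha$ is within $N^{-1/4}$ of $\theta$, whereas the points of $\rats_Z$ are $Z^{-2}$-separated.

Suppose that $\alpha=\theta+\beta\in\M_N(Z)$.
Then only this $\theta$ can contribute.
If $q(\theta)\leq Q$, the claim follows from Lemma~\ref{lem:arcs} and $|1-\widehat{\phi_i}(\beta)|\lesssim R_iZ/N$.
If $q(\theta)>Q$, then $\widehat{L_N}(\alpha)=0$, and the claim follows from Lemma~\ref{lem:arcs} and \eqref{eq:S}.

Suppose that $\alpha\notin\M_N(Z)$.
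Then $|\widehat{K_N'}(\alpha)|\lesssim D^{-1}$, and at most one $\theta$ contributes to $\widehat{L_N}(\alpha)$.
For this $\theta$ the point $\alpha-\theta$ is within $N^{-1/4}$ of $0$, so it cannot lie in $\M_N(Z)$, or else $\alpha$ would.
Hence $|\widehat{L_N}(\alpha)|\lesssim D^{-1}$ by \eqref{eq:weyl}, and the claim is proved.

Finally, $K_N\leq2K_N'+E_N$ with $\|\widehat{E_N}\|_\infty\lesssim Q^{-1}$.
This is trivial for $w=1$ and follows from Theorem~\ref{thm:TT} for $w=\Lambda$.
Averaging over $N$ with the weights $a_N$ completes the proof.
\end{proof}

\section{Long averages}
We use Proposition~\ref{prop:sampling} twice, first to pass from a function on a cube to a function on $\A$, and then to return.
The first step needs care because $\Pi_Q$ is not uniformly bounded on $L^1$.

\begin{lemma}\label{lem:lift}
Let $Q$ be large, let $B$ be a cube of side at least $\exp((\log Q)^9)$, and let $0\leq f\leq h\leq Q^{\delta/2}$ on $B$.
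Then the function $H(y)=\E_{u\in B}f(u)k_Q(y-u)$ satisfies
\[
\int_{\{y\in\A:|H(y)|>1\}}|H|\lesssim\E_Bf .
\]
\end{lemma}
\begin{proof}
Let $E=\{|H|>1\}$ and let $J$ be the integral to be estimated, so that $|E|\leq J$.
We may assume that $E$ is not empty. Then
\begin{equation}\label{eq:nonempty}
\E_Bf\geq Q^{-d-1}.
\end{equation}
Put $\sigma=1_E\sgn H$, $F(u)=\int\sigma(u+y)\dif\nu(y)$, and $G=\Pi_QF$.
Then $G(u)=\int k_Q(y-u)\sigma(y)\dif y$, and therefore $J=\E_B(fG)$.
Moreover, $|F|\leq1$, $\|G\|_\infty\leq Q^{d+1}$, $\|G\|_2^2\leq|E|$, and $\|F-G\|_2^2\lesssim Q^{-2\delta}|E|$ by \eqref{eq:S}.
Since $\pi*|G|\leq1+\pi*|F-G|$, Proposition~\ref{prop:sampling} for the single function $G/2$ gives
\[
\P_B(|G|>40)\leq16\,|\{\pi*|F-G|>1\}|+Q^{-b}\lesssim Q^{-2\delta}|E|+Q^{-b}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:orth},
\[
J\leq40\,\E_Bf+Ch|E|^{1/2}\big(Q^{-\delta}|E|^{1/2}+Q^{-b/2}\big)\leq40\,\E_Bf+\tfrac12|E|+C^2h^2Q^{-b}
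\]
for large $Q$.
The term $\frac12|E|$ is absorbed by the left-hand side, and the last term is $\lesssim\E_Bf$ by \eqref{eq:nonempty}.
\end{proof}

\begin{theorem}\label{thm:long}
There is $C_1=C_1(d)\geq1$ such that for every $h\geq16$ and every $f\in\ell^1(\Z^d)$ with $0\leq f\leq h$ we have
\[
\Big|\Big\{\sup_{i\geq C_1\log\log h}\mu_i*f>C_1\Big\}\Big|\lesssim\|f\|_1 .
\]
\end{theorem}
\begin{proof}
By enlarging $C_1$ we may assume that $h$ is large.
Put $Q=h^{2/\delta}$ and $R=\lceil\exp((\log Q)^9)\rceil$.
Choose $C_1$ so that $i\geq C_1\log\log h$ implies $Q\leq\exp(2^{ci})$ and $R^2\leq R_i$.
Call a function $g$ \emph{negligible} if $\|g\|_2\lesssim Q^{-\delta/2}\|f\|_2$.
Such a function satisfies $|\{|g|>1\}|\lesssim Q^{-\delta}h\|f\|_1\leq\|f\|_1$.
Let $Q_i=\lfloor2^{i/2}\rfloor$, and let $i_1$ be the least index with $Q_{i_1}\geq Q$.

\smallskip\noindent\emph{Blocks longer than the period.}
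For $i\geq i_1$ put $W_i=Q_i!$.
Then $Q_i\leq\exp(2^{ci})$ and $W_i\leq R_i$.
The function
\[
\nu_i(v)=\sum_{W_i\theta=0}S(\theta)e(\theta\cdot v)=W_i^d\,\nu(v+W_i\A)
\]
is nonnegative and has mean $1$.
By \eqref{eq:S}, the Fourier coefficients of $\nu_i-k_{Q_i}$ and of $\nu_{i+1}-\nu_i$ are $O(Q_i^{-\delta})$.
Proposition~\ref{prop:approx} and Lemma~\ref{lem:periodic} give
\[
\mu_i*f\leq2(\kappa_i\nu_i)*f+g_i,\qquad\|g_i\|_2\lesssim Q_i^{-\delta}\|f\|_2,
\]
and $\sum_{i\geq i_1}|g_i|$ is negligible.
Furthermore,
\[
\sup_{i\geq i_1}(\kappa_i\nu_i)*f\leq\sup_{i\geq i_1}(\kappa_i\nu_{i_1})*f+\sum_{l\geq i_1}\sup_{i>l}\big|(\kappa_i(\nu_{l+1}-\nu_l))*f\big| .
\]
By Lemma~\ref{lem:periodic}, the first term has $\ell^{1,\infty}$ quasinorm $\lesssim\|f\|_1$, and the $l$-th term of the sum has $\ell^2$ norm $\lesssim Q_l^{-\delta}\|f\|_2$.
The sum is therefore negligible, and the indices $i\geq i_1$ are dealt with.

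\smallskip\noindent\emph{Blocks shorter than the period.}
The set $I$ of the remaining indices, $C_1\log\log h\leq i<i_1$, has $O(\log Q)$ elements.
So $\sum_{i\in I}|E_{i,Q}*f|$ is negligible, and by Proposition~\ref{prop:approx} it suffices to show that
\begin{equation}\label{eq:goal}
\big|\big\{\max_{i\in I}|(\kappa_ik_Q)*f|>41\big\}\big|\lesssim\|f\|_1 .
\end{equation}
Let $B=\{0,\dots,R-1\}^d$.
For $x\in\Z^d$ and $y\in\A$ define
\[
H_x(y)=\E_{u\in x+B}f(u)k_Q(y-u),\qquad G_{i,x}(y)=\sum_v\kappa_i(v)H_{x-v}(y).
\]
The function $G_{i,x}$ has height at most $Q$ and is bounded by $hQ^{d+1}\leq Q^b$.
A change of variables gives
\[
G_{i,x}(y)=\sum_uf(u)k_Q(y-u)\,\E_{x'\in x+B}\kappa_i(x'-u).
\]
Hence by \eqref{eq:regular} we have, for $y\in x+B$ and $i\in I$,
\[
|(\kappa_ik_Q)*f(y)-G_{i,x}(y)|\leq ChQ^{d+1}R/R_i\leq1 .
\]
Every point of $\Z^d$ lies in $|B|$ of the cubes $x+B$.
The left-hand side of \eqref{eq:goal} is therefore at most
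\begin{equation}\label{eq:windows}
\sum_{x\in\Z^d}\P_{x+B}\big(\max_{i\in I}|G_{i,x}|>40\big).
\end{equation}
Let $\tilde f(x)=\E_{x+B}f$.
Since $|G_{i,x}|\leq Q^{d+1}\kappa_i*\tilde f(x)$, the summand vanishes outside the set $X_0=\{\sup_i\kappa_i*\tilde f>Q^{-d-1}\}$.
By Lemma~\ref{lem:zo} we have $|X_0|\lesssim Q^{d+1}\|f\|_1$.

For $x\in X_0$ we apply Proposition~\ref{prop:sampling} to the family $\{G_{i,x}/2:i\in I\}$.
With
\[
u_y(x)=\pi*\big(|H_x|1_{|H_x|>1}\big)(y)
\]
we have $\pi*|G_{i,x}|(y)\leq1+\kappa_i*u_y(x)$.
By Fubini's theorem and Lemma~\ref{lem:zo}, the sum \eqref{eq:windows} is at most
\[
16\int_\A\big|\big\{x:\max_{i\in I}\kappa_i*u_y(x)>1\big\}\big|\dif y+Q^{-b}|X_0|\lesssim\sum_x\int_\A u_y(x)\dif y+\|f\|_1 .
\]
Finally, $\int u_y(x)\dif y\lesssim\tilde f(x)$ by Lemma~\ref{lem:lift}, and $\sum_x\tilde f(x)=\|f\|_1$.
This proves \eqref{eq:goal}.
\end{proof}

\section{Maximal inequalities and convergence}
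\begin{proof}[Proof of Theorems~\ref{thm:loglog} and \ref{thm:rwt}]
We may assume that $f\geq0$.
By homogeneity and the doubling property of $\Phi_k$, it suffices to estimate the level sets at one large constant level.
The kernels $\mu_i$ have mass $O(1)$, by Chebyshev's bound if $w=\Lambda$.
Let
\[
h_l=\exp\exp(2^l),\qquad f_l=f1_{h_l<f\leq h_{l+1}}\qquad(l\geq0).
\]
The part of $f$ that is at most $h_0$ contributes $O(1)$ at every point.
For each $l$ we divide the indices $i$ into three ranges.

\smallskip\noindent\emph{The range $i\geq4C_12^l$.}
Let $g_l$ be the supremum of $\mu_i*f_l$ over this range.
Theorem~\ref{thm:long}, applied to $f_l/t$ with $h=h_{l+1}^2$, gives
\[
|\{g_l>C_1t\}|\lesssim\|f_l\|_1/t\qquad\text{for }(l+1)^{-2}\leq t\leq1 .
\]
We add these estimates by the method of Stein and Weiss \cite{SW}.
The union of the sets $\{g_l>C_1\}$ has size $\lesssim\|f\|_1$.
Outside it,
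\[
\sum_lg_l\leq2C_1+\sum_lg_l1_{C_1(l+1)^{-2}<g_l\leq C_1},
\]
and the last sum has $\ell^1$ norm $\lesssim\sum_l\log(l+2)\|f_l\|_1\lesssim\sum_x\Phi_4(f(x))$.
If $f$ is a multiple of an indicator function, then only one $l$ occurs, and the case $t=1$ gives the bound $\|f\|_1$.

\smallskip\noindent\emph{The range $i<2^l$.}
Here $M_{i+1}\leq h_l$.
Hence all the functions $\mu_i*f_l$ vanish outside the set $\supp f_l+\{\gamma(n):1\leq n\leq h_l\}$, which has at most $h_l|\supp f_l|\leq\|f_l\|_1$ elements.

\smallskip\noindent\emph{The range $2^l\leq i<4C_12^l$.}
Its contribution to $\sup_i\mu_i*f_l$ is at most $\sum_i\mu_i*f_l$, which has $\ell^1$ norm $\lesssim2^l\|f_l\|_1$.
Since $\sum_l2^l\|f_l\|_1\lesssim\sum_x\Phi_2(f(x))$, this proves Theorem~\ref{thm:loglog}.
The contribution to the first operator in Theorem~\ref{thm:rwt} is at most $2^{-l}\sum_i\mu_i*f_l$, and only $O(1)$ indices of this range occur in the second operator.
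In either case the contribution has $\ell^1$ norm $\lesssim\|f_l\|_1$, and Theorem~\ref{thm:rwt} follows.
\end{proof}

By Calder\'on's principle \cite{Cal}, both theorems remain true on $X$, with $\mu_i*f$ replaced by $B_if=\sum_{M_i\leq N<M_{i+1}}a_NA_Nf$ and with sums over $\Z^d$ replaced by integrals.

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Take the logarithmic block sequence, for which $a_N\asymp2^{-i}N^{-1}$ on the $i$-th block.
Let $f'=f1_{|f|>n}$.
Since \eqref{eq:strong} holds for the bounded function $f-f'$, the limit superior of the expression in \eqref{eq:strong} is
\[
\lesssim\sup_iB_i|f'|+|(f')^*| .
\]
For every $\lambda>0$ we have $\int\Phi_2(|f'|/\lambda)\to0$ as $n\to\infty$.
By Theorem~\ref{thm:loglog} the displayed bound tends to $0$ in measure, and \eqref{eq:strong} follows.
Convergence outside a set of logarithmic density zero is a standard consequence.

By partial summation, the sum in \eqref{eq:logav} equals $A_Mf+\sum_{N<M}A_Nf/(N+1)$.
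Moreover,
\[
|A_Mf|\lesssim\sum_{M\leq N\leq2M}A_N|f|/N=o(\log M)
\]
almost everywhere, by \eqref{eq:strong} for $|f|$.
This gives \eqref{eq:logav}.

A sequence $(N_j)$ as in the last assertion has a bounded number of terms in each block.
It is therefore, apart from finitely many terms, covered by finitely many sequences with one term in each block.
Along each of these we repeat the above approximation argument with the corresponding block sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mertens}]
Take the logarithmic block sequence again.
For $M_i\leq n<M_{i+1}$ the kernel $\mu_i+\mu_{i+1}$ gives the point $\gamma(n)$ the mass
\[
\gtrsim2^{-i}w(n)\sum_{n\leq N<M_{i+2}}N^{-2}\gtrsim\frac{w(n)}{n\log n}.
\]
Hence the averages in \eqref{eq:mertens} with $M\geq16$ are $\lesssim\sup_m\frac1m\sum_{i<m}B_i|f|$, and so are the averages over the primes.
Theorem~\ref{thm:rwt} gives the restricted weak type estimate.
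It also reduces \eqref{eq:mertens} to bounded functions, for which \eqref{eq:mertens} follows from the convergence of $A_Nf$ by partial summation.
Proper prime powers do not affect the limit, because $\sum_p\sum_{k\geq2}p^{-k}|f(T^{\gamma(p^k)}x)|$ is integrable.
\end{proof}

\end{document}
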